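\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\title{On configurations in large sets of integer-valued traceless matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fish proved that a Bohr-zero non-periodic set of traceless integer matrices meets every $SL_d(\Z)$-conjugacy class. We extend this from single matrices to finite configurations, conjugated by one group element, and from Bohr sets to sets of positive density. We determine exactly which families of configurations of a given size occur in every set of positive density once their entries are sufficiently divisible: the only obstructions are identities between invariant polynomials. Simplices and configurations with a common characteristic polynomial always occur. For isotropic integral quadratic forms in at least three variables, the criterion is that the configuration lies on a sphere. The main ingredients are Host--Kra factors and equidistribution on nilmanifolds.
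\end{abstract}
\maketitle

\section{Introduction}

Fix $d\geq 2$. Let $\Lambda=Mat_d^0(\Z)$ be the lattice of traceless integer $d\times d$ matrices, let $N=d^2-1$ be its rank, and put $V=\Lambda\otimes\C$. A set $E\subset\Lambda$ has \textit{positive density} if its upper Banach density $d^*(E)$ is positive. A \textit{non-periodic Bohr set} has the form $\tau^{-1}(U)$, where $\tau:\Lambda\to\T^n$ is a homomorphism with dense image and $U$ is open and non-empty. It is \textit{Bohr-zero} if $0\in U$. Its intersection with a set of upper Banach density one is a \textit{piecewise} non-periodic Bohr set.

A \textit{configuration} is a tuple $\mathbf C=(C_0,\dots,C_m)$ of distinct elements of $\Lambda$, with $m\geq1$. We say that $E$ contains a \textit{twisted copy} of $\mathbf C$ if there are $A\in\Lambda$ and $g\in SL_d(\Z)$ with
\[
A+gC_ig^{-1}\in E\quad\mbox{for all } i=0,\dots,m.
\]
An \textit{invariant} is a conjugation-invariant polynomial on $V$, that is, a complex polynomial in $\tr X^2,\dots,\tr X^d$. A tuple of invariants $(P_0,\dots,P_m)$ \textit{obstructs} $\mathbf C$ if, for some constant $c\neq0$ and all $X\in V$,
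\begin{equation}\label{obs}
\sum_{i=0}^m P_i(X)=0\qquad\mbox{and}\qquad\sum_{i=0}^mP_i(X+C_i)=c.
\end{equation}
We call $\mathbf C$ \textit{spherical} if nothing obstructs it. For $d=2$ this means that $\det(C_i-Z)$ is independent of $i$ for some centre $Z$ (see Section \ref{sec4}). Our main result is as follows.
\medskip

\noindent\textbf{Main Theorem.} \textit{Let $E\subset\Lambda$ have positive density, and let $m\geq1$. There is $k\geq1$ such that $E$ contains a twisted copy of every spherical configuration $(C_0,\dots,C_m)$ with entries in $k\Lambda$. The following configurations are spherical:}
\begin{enumerate}
\item \textit{those for which $C_0-Z,\dots,C_m-Z$ have the same characteristic polynomial, for some $Z\in V$;}
\item \textit{the affinely independent ones.}
\end{enumerate}
\textit{A piecewise non-periodic Bohr set contains a twisted copy of every affinely independent configuration, with no divisibility condition.}
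\medskip

The main theorem of Fish \cite{F}, found independently by Bj\"orklund and Bulinski \cite{BB}, is the case $|F|=1$ of the following consequence.

\begin{cor}\label{cor1}
If $B\subset\Lambda$ is a Bohr-zero non-periodic set and $F\subset\Lambda$ is finite, then $gFg^{-1}\subset B$ for some $g\in SL_d(\Z)$.
\end{cor}

For sets of positive density, the case $m=1$ of the Main Theorem is due to Bj\"orklund and Fish \cite{BF}. Bj\"orklund and Bulinski \cite{BB} treat several matrices, but each is conjugated by its own group element, so the shape of the configuration is lost. Bulinski and Fish \cite{BuF1,BuF2} replaced the random walks of these papers by polynomial walks and obtained quantitative results. The closest earlier theorem with a single group element is that of Bj\"orklund, Cullman and Fish \cite{BCF}, made quantitative for bounded volume by Cullman and Skinner \cite{CS}. It concerns affinely independent configurations and the standard action of $SL_n(\Z)$ on $\Z^n$. Its proof moves one vertex while fixing all the others, which conjugation does not in general allow. We know of no earlier result of this kind for simultaneous conjugation, or for general affinely dependent configurations.

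Some hypothesis on the configuration is needed. For the dilates of one configuration the exact condition is a finite problem in linear algebra.

\begin{thm}\label{dilates}
For a configuration $\mathbf C=(C_0,\dots,C_m)$ the following are equivalent.
\begin{itemize}
\item[(i)] For every $E\subset\Lambda$ of positive density there is $k\geq1$ such that $E$ contains a twisted copy of $n\mathbf C$ for all $n\in k\N$.
\item[(ii)] For no $s\leq m$ is $\mathbf C$ obstructed by invariants that are all homogeneous of degree $s$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor2}
Let $C\in\Lambda\setminus\{0\}$ and $m\geq2$. The progression $(0,C,\dots,mC)$ satisfies \textup{(i)} if and only if $\tr C^2=\dots=\tr C^m=0$. In particular, progressions of every length satisfy \textup{(i)} exactly when $C$ is nilpotent.
\end{cor}

These statements come from our main technical result, which decides the question for an arbitrary family of configurations.

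\begin{thm}\label{techn}
Let $\mathcal F$ be a family of configurations with $m+1$ entries, and let $\mathcal F_k$ consist of its members with entries in $k\Lambda$. The following are equivalent.
\begin{itemize}
\item[(a)] For every $E\subset\Lambda$ of positive density there is $k\geq 1$ such that $E$ contains a twisted copy of every member of $\mathcal F_k$.
\item[(b)] For every tuple of invariants $(P_0,\dots,P_m)$ there is $k\geq 1$ such that it obstructs no member of $\mathcal F_k$.
\end{itemize}
\end{thm}

Recall Furstenberg's correspondence principle, in its ergodic form (see \cite[Appendix I]{BB}). For $E\subset\Lambda$ there are an ergodic action $T$ of $\Lambda$ on a probability space $(\Omega,\mu)$ and a set $\tilde E\subset\Omega$ with $\mu(\tilde E)=d^*(E)$ and
\begin{equation}\label{corr}
d^*\Big(\bigcap_{i}(E-w_i)\Big)\geq\mu\Big(\bigcap_iT_{w_i}^{-1}\tilde E\Big)
\end{equation}
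for all finite families $(w_i)$ in $\Lambda$. For affinely independent configurations the right hand side can be made as large as for a random set.

\begin{thm}\label{simplex}
Let $T$ be an ergodic action of $\Lambda$ on $(\Omega,\mu)$, let $\tilde E\subset\Omega$ be measurable, and let $\eps>0$. There is $k\geq1$ such that for all affinely independent $C_0,\dots,C_m\in k\Lambda$ some $g\in SL_d(\Z)$ satisfies
\[
\mu\Big(\bigcap_{i=0}^mT_{gC_ig^{-1}}^{-1}\tilde E\Big)>\mu(\tilde E)^{m+1}-\eps .
\]
If the spectral measure of $1_{\tilde E}$ has no atom at a non-trivial torsion character, one can take $k=1$.
\end{thm}

The spectral hypothesis is that of \cite[Theorem 1.1]{F}, which treats $m=1$. Our method also applies to other groups.

\begin{thm}\label{other}
Let $E\subset\Z^n$ have positive density, and let $m\geq1$.
\begin{itemize}
\item[(i)] If $n\geq2$, there is $k\geq1$ such that every set $F\subset k\Z^n$ of $m+1$ points satisfies $x+gF\subset E$ for some $x\in\Z^n$ and $g\in SL_n(\Z)$.
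\item[(ii)] Let $Q$ be a non-degenerate integral quadratic form in $n\geq3$ variables with a non-trivial integer zero. Then the same holds with $g\in SO(Q)(\Z)$, for all $F$ lying on a sphere $\{y:Q(y-z)=c\}$, where $z\in\Q^n$ and $c\in\Q$.
\end{itemize}
If a finite set $F\subset\Z^n$ lies on no such sphere, then there is a set of positive density which, for every $k$, contains no $SO(Q)(\Z)$-copy of some dilate $lF$ with $l\in k\N$.
\end{thm}

Part (i) removes the independence hypothesis from \cite{BCF}. Part (ii) settles an indefinite lattice analogue of the question whether dense subsets of a Euclidean space of high dimension contain all large dilates of every spherical configuration (see \cite{LM}). It says nothing about definite forms.

Our proofs give no bound on $k$, and no bound in terms of the density alone exists (compare \cite[Example 1.2]{CS}). Indeed, in coordinates, the set $\{0,\dots,l-1\}^N+2l\Lambda$ has density $2^{-N}$ and contains no twisted copy of $(0,lC)$ with $C$ primitive. One can take $l$ to be any factorial.

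We now deduce the Main Theorem and Corollary \ref{cor1}.
\medskip

\noindent\textbf{Proof of Main Theorem.} The family of all spherical configurations with $m+1$ entries satisfies (b) of Theorem \ref{techn}, which gives the first assertion. In case (1), putting $X=-Z$ in \eqref{obs} gives $c=\sum_iP_i(C_0-Z)=0$. In case (2), Lemma \ref{indep} below shows that the $P_i$ in \eqref{obs} are constant, so again $c=0$.

Let $E=\tau^{-1}(U)\cap S$ with $d^*(S)=1$, and let $\mathbf C$ be affinely independent. Since $\T^n$ is connected, the rotation action of $\Lambda$ on it has no non-trivial torsion eigenvalue. Theorem \ref{simplex} gives $g$ such that the open set $U'=\bigcap_i(U-\tau(w_i))$ is non-empty, where $w_i=gC_ig^{-1}$. The set $\tau^{-1}(U')$ is syndetic and $\bigcap_i(S-w_i)$ is thick, so they have a common element $A$. Then $A+w_i\in E$ for all $i$. \qed
\medskip

\noindent\textbf{Proof of Corollary \ref{cor1}.} Let $B=\tau^{-1}(U)$, and let $e_1,\dots,e_N$ be a basis of $\Lambda$. Choose an open neighbourhood $U_0$ of zero so small that $\sum_ln_l(U_0-U_0)\subset U$ whenever $\sum_ln_le_l\in F$. The set $\tau^{-1}(U_0)$ contains a twisted copy of $(0,e_1,\dots,e_N)$. For the corresponding $g$ we have $\tau(ge_lg^{-1})\in U_0-U_0$ for all $l$, and hence $gFg^{-1}\subset B$. \qed
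\medskip

Several ideas below are borrowed. Polynomial walks come from \cite{BuF1}. The construction showing (a)$\Rightarrow$(b) adapts those of Erd\H os et al.\ \cite{EG}, Bourgain \cite{Bo} and Graham \cite{Gra}. The passage to a nilfactor, and positivity for a subnilmanifold containing the diagonal, follow the approach of Bergelson, Leibman and Lesigne \cite{BLL}. Unipotent elements were used to reach Host--Kra factors by Fr\k aczyk and Machado \cite{FM}, in their study of invariant random sets. The main new step is Lemma \ref{factor}, which shows that if the limiting subnilmanifold misses the diagonal, then there is an identity of the form \eqref{obs}.
\medskip

\noindent\textit{Organisation of the paper.} In Section \ref{sec2} we construct a polynomial walk and reduce averages along it to nilmanifolds. Theorems \ref{techn} and \ref{simplex} are proved in Section \ref{sec3}. Theorems \ref{dilates} and \ref{other} and Corollary \ref{cor2} are proved in Section \ref{sec4}.

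\section{Consequences of the structure theory of polynomial averages}\label{sec2}

Write $\Gamma$ and $G$ for the images of $SL_d(\Z)$ and $SL_d(\C)$ in $GL(V)$, and $gv$ for the action. Configurations will be denoted by $v=(v_0,\dots,v_m)$. We put $[M]=\{1,\dots,M\}$ and write $\E$ for an average or a conditional expectation.

\begin{pro}\label{walk}
There is a map $\gamma:\Z^r\to\Gamma$, whose matrix entries in a basis of $\Lambda$ are polynomials with integer coefficients, such that:
\begin{itemize}
\item[(W1)] $\gamma(\Z^r)$ is Zariski dense in $G$;
\item[(W2)] for every non-zero $w\in\Lambda$, the polynomial $t\mapsto\gamma(t)w$ is non-constant, and the coefficients of its terms of highest total degree span $V$.
\end{itemize}
\end{pro}

\begin{proof}
For a column vector $a$ and an antisymmetric matrix $S$ put $W=a(Sa)^t$. This is a homogeneous cubic polynomial in $(a,S)$, and $W^2=0$. Over $\C$ its values are all matrices $ab^t$ with $b^ta=0$. Indeed, if $a\neq0$, choose $c$ with $c^ta=1$ and take $S=bc^t-cb^t$. These values form a conjugation-invariant set, so they span $V$. We have
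\[
(I+W)X(I+W)^{-1}=X+(WX-XW)-\tr(WX)W.
\]
Choose $h$ so that every element of $SL_d(\C)$ is a product of $h$ elementary matrices. Let $\gamma(t)$ be conjugation by $(I+W_1)\cdots(I+W_h)$, where the $W_l$ are copies of $W$ in independent variables, collected in $t$. Then $\gamma(\C^r)=G$, which gives (W1). The degree of $\gamma(t)w$ is at most $6h$, and its part of degree $6h$ is
\[
(-1)^h\tr(W_hw)\tr(W_{h-1}W_h)\cdots\tr(W_1W_2)\,W_1.
\]
Each scalar factor is a non-zero polynomial, because the trace form is non-degenerate and the values of $W$ span $V$. A linear functional annihilating all coefficients of this expression therefore annihilates $W_1$, and so is zero.
\end{proof}

\begin{lem}\label{indep}
Let $v_0,\dots,v_m$ be affinely independent, and let $P_0,\dots,P_m$ be polynomials on $V$. If $\sum_iP_i(X+gv_i)$ is constant on $V\times G$, then every $P_i$ is constant.
\end{lem}

\begin{proof}
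Suppose not. After differentiating in $X$ we may assume that the $P_i$ are affine, with linear parts $\ell_i$ not all zero. Then $\sum_i\ell_i=0$, and the linear functional $\psi(M)=\sum_{i\geq1}\ell_i(M(v_i-v_0))$ on $\mathrm{End}(V)$ is constant on $G$. By Burnside's theorem $G$ spans $\mathrm{End}(V)$. The differences of elements of $G$ thus span a non-zero two-sided ideal, which is all of $\mathrm{End}(V)$. Hence $\psi=0$. The vectors $M(v_i-v_0)$ can be prescribed arbitrarily, so all $\ell_i$ vanish, a contradiction.
\end{proof}

Let $T$ be an ergodic action of $\Lambda\cong\Z^N$ on $(\Omega,\mu)$, and write $T_wf=f\circ T_w$. Its Host--Kra factors $\mathcal Z_s$, $s\geq1$, contain the Kronecker factor, and each is an inverse limit of ergodic nilsystems (\cite{HK} for $\Z$, and \cite[Theorem 4.1.2]{Gri} for $\Z^N$). We use the following case of the seminorm estimate of Donoso, Ferr\'e Moragues, Koutsogiannis and Sun.

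\begin{thm}[\cite{DFKS}, Section 2.3]\label{DFKS}
Given $N,m,r,e$ there is $s\geq 1$ with the following property. Let $p_0,\dots,p_m:\Z^r\to\Z^N$ be polynomials of degree at most $e$. Suppose that for all $i\neq j$ the difference $p_i-p_j$ is non-constant and its coefficients of highest total degree span $\Q^N$. If $f_0,\dots,f_m$ are bounded functions on an ergodic $\Z^N$-system and $\E(f_i|\mathcal Z_s)=0$ for some $i$, then
\[
\lim_{M\to\infty}\E_{t\in[M]^r}\int\prod_{j=0}^mT_{p_j(t)}f_j\,d\mu=0.
\]
\end{thm}

In \cite{DFKS} this is stated as convergence in $L^2$ with one polynomial equal to zero. The form above follows on subtracting some $p_j$, $j\neq i$, from all the polynomials.

Next we fix notation for nilmanifolds. Let $H$ be a connected, simply connected nilpotent Lie group with a lattice $\Delta$. The $\Q$-span of $\log\Delta$ is a rational form of its Lie algebra. A closed connected subgroup $L$ is \textit{rational} if its Lie algebra $\mathfrak l$ is defined over $\Q$. A \textit{rational character} of $L$ is a homomorphism $\ell\circ\log:L\to\R$, where $\ell$ is a rational linear functional on $\mathfrak l$ vanishing on $[\mathfrak l,\mathfrak l]$. If $y=a\Delta$ and $\log a$ is rational, then $Ly$ is a compact nilmanifold, and its horizontal characters are rational characters of $L$.

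A map $P:\Z^D\to H$ is a \textit{polynomial} if $\log P$ is one, and a \textit{rational polynomial} if $\log P$ has rational coefficients. Both classes are closed under products and inverses, by the Baker--Campbell--Hausdorff formula. If $R$ is a rational polynomial, then $R(z)\Delta$ is periodic modulo some $q\Z^D$. Indeed, $\log\big(R(z)^{-1}R(z+u)\big)$ has rational coefficients and vanishes at $u=0$, while $\log\Delta$ contains a lattice of the Lie algebra. For every polynomial $P$, the points $P(z)\Delta$ have a limit distribution, which is the same along all F\o lner sequences \cite{L2}.

Call a real polynomial \textit{irrational} if some coefficient other than its constant term is irrational. This property is preserved by the substitutions $z\mapsto b+qz$, where $b\in\Z^D$ and $q\in\N$.

\begin{thm}[Green--Tao]\label{GT}
Let $L$ and $y$ be as above, and let $Q_j:\Z^D\to L$ be polynomials of bounded degree. Suppose that for each non-zero rational character $\chi$ of $L$, the polynomial $\chi\circ Q_j$ is irrational for all large $j$. Then the limit distribution of $Q_j(z)y$ converges in the weak$^*$ topology, as $j\to\infty$, to the Haar measure of $Ly$.
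\end{thm}

This follows from \cite[Theorem 8.6]{GT} for boxes with equal sides, a case unaffected by the erratum. All $Q_j$ are adapted to one filtration of $L$. For each $\delta>0$, that theorem provides a finite set of non-zero horizontal characters and a constant with the following property. If $(Q_j(z)y)_{z\in[M]^D}$ is not $\delta$-equidistributed, then $\|\chi\circ Q_j\|_{C^\infty[M]^D}$ is at most this constant for one of these characters. For an irrational polynomial this norm tends to infinity with $M$. For a constant sequence $Q_j$, Theorem \ref{GT} is Leibman's criterion \cite{L2}.

An ergodic nilsystem $(Y,\mu)$ is minimal and uniquely ergodic. By \cite[Section 1.11]{L1} it can be embedded as a closed subset of some $H/\Delta$ as above, containing the point $y_0=\Delta$, with the generators of the action given by translations $a_1,\dots,a_N\in H$. Thus
\[
T_xy_0=p(x)\Delta,\qquad p(x)=a_1^{x_1}\cdots a_N^{x_N},
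\]
where $p$ is a polynomial with $p(0)=1$. Put $K=H^{m+1}$ and $D=N+r$. For $z=(x,t)\in\Lambda\times\Z^r=\Z^D$ and $v\in\Lambda^{m+1}$ define
\begin{equation}\label{defP}
P(z,v)=\big(p(x+\gamma(t)v_0),\dots,p(x+\gamma(t)v_m)\big)\in K.
\end{equation}
This is a polynomial in $(z,v)$, and $P(0,0)=1$. Let $\nu_v$ be the limit distribution of $z\mapsto P(z,v)\Delta^{m+1}$. All its marginals equal $\mu$, and $\nu_0$ is the image of $\mu$ on the diagonal.

\begin{pro}\label{reduce}
There is $s=s(d,m)$ such that for every ergodic system, every configuration $v$ and all bounded $f_0,\dots,f_m$, the limit
\[
I_v(f_0,\dots,f_m)=\lim_{M\to\infty}\E_{t\in[M]^r}\int\prod_{i=0}^mT_{\gamma(t)v_i}f_i\,d\mu
\]
exists and is unchanged when each $f_i$ is replaced by $\E(f_i|\mathcal Z_s)$. On a nilsystem it equals $\int f_0\otimes\dots\otimes f_m\,d\nu_v$.
\end{pro}

\begin{proof}
By (W2), Theorem \ref{DFKS} applies to $p_i(t)=\gamma(t)v_i$, with $s$ independent of $v$. So we may assume that the $f_i$ are $\mathcal Z_s$-measurable. For functions bounded by $1$, replacing $f_i$ by $f_i'$ changes each average by at most $\|f_i-f_i'\|_1$, and the same holds for the integral against $\nu_v$. It therefore suffices to treat continuous functions on a nilsystem. By unique ergodicity, the $M$-th average is then the limit as $M'\to\infty$ of
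\[
\E_{x\in[M']^N}\,\E_{t\in[M]^r}\prod_if_i\big(p(x+\gamma(t)v_i)\Delta\big).
\]
If $M'$ grows fast enough with $M$, the difference tends to zero. The sets $[M']^N\times[M]^r$ form a F\o lner sequence, and the result follows.
\end{proof}

We abbreviate $I_v(f,\dots,f)$ to $I_v(f)$.

\section{Proofs of Theorems \ref{techn} and \ref{simplex}}\label{sec3}

In the next two statements we fix an ergodic nilsystem $Y$, with the notation of \eqref{defP}. We also fix configurations $v^{(j)}\in(j!\Lambda)^{m+1}$, $j\in\N$, such that
\begin{equation}\label{hyp}
\mbox{no tuple of invariants obstructs infinitely many } v^{(j)}.
\end{equation}

\begin{lem}\label{factor}
There are an infinite set $J\subset\N$, a rational subgroup $L\leq K$, and a rational polynomial $R(z,v)$ with $R(0,0)=1$, such that $P'=PR^{-1}$ has the following properties.
\begin{itemize}
\item[(i)] $P'(z,v)\in L$ for all $z\in\Z^D$ and all $v\in\{0\}\cup\{v^{(j)}:j\in J\}$.
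\item[(ii)] For every non-zero rational character $\chi$ of $L$, the polynomial $z\mapsto\chi(P'(z,v^{(j)}))$ is irrational for all but finitely many $j\in J$.
\end{itemize}
\end{lem}

\begin{proof}
The triple $(J,L,R)=(\N,K,1)$ satisfies (i). Among all triples satisfying (i), choose one with $\dim L$ minimal. Suppose that (ii) fails for $\chi$, so that $\chi(P'(\cdot,v^{(j)}))$ is not irrational for $j$ in an infinite set $J'\subset J$.

Extend the differential of $\chi$ to a rational linear functional $\ell=(\ell_0,\dots,\ell_m)$ on the Lie algebra of $K=H^{m+1}$. The real polynomial $\varphi(z,v)=\ell(\log P'(z,v))$ vanishes at $(0,0)$. Write
\[
\varphi=\rho+\alpha_1\varphi_1+\dots+\alpha_u\varphi_u,
\]
where $1,\alpha_1,\dots,\alpha_u$ are linearly independent over $\Q$, and $\rho$ and the $\varphi_\kappa$ are polynomials with rational coefficients vanishing at $(0,0)$. For $j\in J'$, each $\varphi_\kappa(z,v^{(j)})$ is independent of $z$.
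\medskip

\noindent\textit{Step 1: $\varphi_\kappa(z,0)=0$ for all $z$ and $\kappa$.} Consider the coefficient in $\varphi_\kappa$ of a non-constant monomial in $z$. It is a rational polynomial in $v$ which vanishes at $v^{(j)}$ for all $j\in J'$. After clearing denominators, its constant term is divisible by $j!$ for all $j\in J'$, and hence is zero. So $\varphi_\kappa(z,0)=\varphi_\kappa(0,0)=0$.
\medskip

\noindent\textit{Step 2: $\beta_j=\varphi(0,v^{(j)})$ is rational for all but finitely many $j\in J'$.} The $\beta_j$ lie in the $\Q$-span of $1,\alpha_1,\dots,\alpha_u$. The fixed field of the group of all field automorphisms of $\C$ is $\Q$. By finite dimensionality, there are finitely many automorphisms whose only common fixed points in this span are the rationals. So if the claim fails, there is one automorphism $\sigma$ such that
\[
c_j=\sigma(\beta_j)-\beta_j\neq0\quad\mbox{for infinitely many }j\in J'.
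\]

Let $\sigma$ act on the complexifications $H_\C$ and $K_\C$ through rational coordinates on their Lie algebras. The group law has rational coefficients in these coordinates. Hence $\sigma$ acts by group automorphisms, preserves $L_\C$, and fixes the values of $R$. At integer points we therefore have
\[
\sigma(P)P^{-1}=\sigma(P')P'^{-1}.
\]
On $L_\C$ the map $\ell\circ\log$ is a homomorphism commuting with $\sigma$. Define complex polynomials $P_i$ on $V$ by
\[
P_i(w)=\ell_i\big(\log\big(\sigma(p(w))\,p(w)^{-1}\big)\big),\qquad w\in\Lambda.
\]
Applying $\ell\circ\log$ to the previous identity, we obtain for all $v$ as in (i) and all $z=(x,t)\in\Z^D$
\[
\sum_iP_i(x+\gamma(t)v_i)=\sigma(\varphi(z,v))-\varphi(z,v)=\sum_\kappa(\sigma(\alpha_\kappa)-\alpha_\kappa)\varphi_\kappa(z,v).
\]
For $v=0$ the right hand side vanishes, by Step 1. For $v=v^{(j)}$ with $j\in J'$ it is independent of $z$, and so equals $c_j$. By (W1),
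\[
\sum_iP_i(X)=0,\qquad\sum_iP_i(X+gv^{(j)}_i)=c_j\qquad(X\in V,\ g\in G,\ j\in J').
\]
Let $\bar P_i(X)$ be the average of $P_i(gX)$ over a maximal compact subgroup of $G$. This subgroup is Zariski dense, so $\bar P_i$ is an invariant. Replacing $X$ by $gX$ in the last display and averaging gives $\sum_i\bar P_i=0$ and $\sum_i\bar P_i(X+v_i^{(j)})=c_j$. This contradicts \eqref{hyp}.
\medskip

\noindent\textit{Step 3.} Remove from $J'$ the finitely many exceptions of Step 2. Then $\varphi(z,v)=\rho(z,v)$ for all $z$ and all $v\in\{0\}\cup\{v^{(j)}:j\in J'\}$. Choose a rational $\xi\in\mathfrak l$ with $\ell(\xi)=1$, and put $R_1=\exp(\rho\,\xi)R$. This is a rational polynomial with $R_1(0,0)=1$. For the above $v$, the element $PR_1^{-1}=P'\exp(-\rho\,\xi)$ lies in $\ker\chi$. Thus $(J',\ker\chi,R_1)$ satisfies (i), contrary to the minimality of $\dim L$.
\end{proof}

\begin{pro}\label{positive}
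If $A\subset Y$ is a Borel set with $\mu(A)>0$, then $I_{v^{(j)}}(1_A)>0$ for infinitely many $j$.
\end{pro}

\begin{proof}
Take $J,L,R,P'$ from Lemma \ref{factor}, and let $q$ be a period of $R(z,v)\Delta^{m+1}$ in all variables. For $b\in[q]^D$ put $y_b=R(b,0)\Delta^{m+1}$, and let $\lambda_b$ be the Haar probability measure of $Ly_b$. If $v=0$, or $v=v^{(j)}$ with $j\in J$ and $j\geq q$, then the entries of $v$ lie in $q\Lambda$. Hence
\begin{equation}\label{orbit}
P(b+qz,v)\Delta^{m+1}=P'(b+qz,v)\,y_b\in Ly_b\qquad(z\in\Z^D).
\end{equation}
By Lemma \ref{factor}(ii) and Theorem \ref{GT}, the measures $\nu_{v^{(j)}}$ converge along $J$ to the $L$-invariant measure $\nu=\E_b\lambda_b$. All these measures have marginals $\mu$. Approximating $1_A$ in $L^1(\mu)$ by continuous functions, we get
\[
I_{v^{(j)}}(1_A)=\nu_{v^{(j)}}(A^{m+1})\to\nu(A^{m+1})\quad\mbox{along }J.
\]

Suppose that $\nu(A^{m+1})=0$. Then for every $y\in\bigcup_bLy_b$, the set of $h\in L$ with $hy\in A^{m+1}$ has Haar measure zero. By \eqref{orbit} with $v=0$, the diagonal measure $\nu_0$ is supported on the compact set $\bigcup_bLy_b$. Fubini's theorem now shows that
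\[
\Phi(h)=\nu_0(h^{-1}A^{m+1})=\mu\Big(\bigcap_ih_i^{-1}A\Big)
\]
vanishes for almost every $h=(h_0,\dots,h_m)\in L$. On the other hand, each $h_i$ preserves $\mu$, since $\nu$ is $L$-invariant with marginals $\mu$. The maps $h\mapsto1_A\circ h_i$ from $L$ to $L^1(\mu)$ are therefore continuous. So $\Phi$ is continuous, and $\Phi(1)=\mu(A)>0$. This is a contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{techn}.} Assume (b), and suppose that (a) fails for $E$. For each $j$ choose $v^{(j)}\in\mathcal F_{j!}$ with no twisted copy in $E$. By (b), this sequence satisfies \eqref{hyp}. By \eqref{corr}, we have $I_{v^{(j)}}(1_{\tilde E})=0$ for all $j$.

Let $s$ be as in Proposition \ref{reduce}, and put $\delta=\mu(\tilde E)>0$. The set $A_1=\{\E(1_{\tilde E}|\mathcal Z_s)\geq\delta/2\}$ has positive measure, and for every configuration $v$,
\[
I_v(1_{\tilde E})\geq(\delta/2)^{m+1}I_v(1_{A_1}).
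\]
By martingale convergence, $\mathcal Z_s$ has a nilsystem factor $Y$ for which
\[
A=\Big\{\E(1_{A_1}|Y)>1-\frac1{2(m+1)}\Big\}
\]
has positive measure. For any $w_0,\dots,w_m\in\Lambda$, the conditional probability of $\bigcap_iT_{w_i}^{-1}A_1$ given $Y$ is at least $1/2$ on $\bigcap_iT_{w_i}^{-1}A$. Hence $I_v(1_{A_1})\geq\frac12I_v(1_A)$. It follows that $I_{v^{(j)}}(1_A)=0$ for all $j$, contradicting Proposition \ref{positive}.

Conversely, suppose that (b) fails. Then one tuple $(P_i)$ obstructs some $v^{(j)}\in\mathcal F_{j!}$ for each $j$, with constants $c_j\neq0$. By invariance,
\[
\sum_iP_i(x)=0,\qquad\sum_iP_i(x+gv_i^{(j)})=c_j\qquad(x\in\Lambda,\ g\in\Gamma).
\]
The $c_j$ lie in the finite-dimensional $\Q$-span of the coefficients of the $P_i$. Some $\Q$-linear map from this span to $\Q$ is non-zero on infinitely many $c_j$. Apply it to the coefficients, clear denominators, and restrict to these $j$. We may thus assume that the $P_i$ have integer coefficients and that the $c_j$ are non-zero integers.

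Write $\|\cdot\|$ for the distance to $\Z$. Each set $\{\alpha\in[0,1]:\|\alpha c_j\|\geq1/4\}$ has measure $1/2$, so some $\alpha$ belongs to infinitely many of them. Cut $\T$ into arcs of length $1/(8(m+1))$, and colour $x\in\Lambda$ by the list of arcs containing $\alpha P_0(x),\dots,\alpha P_m(x)$. Some colour class $E$ has positive density. If $(x_0,\dots,x_m)$ is a twisted copy of $v^{(j)}$ in $E$, then
\[
\|\alpha c_j\|=\Big\|\sum_i\alpha\big(P_i(x_i)-P_i(x_0)\big)\Big\|\leq\frac18.
\]
So $E$ has no twisted copy of $v^{(j)}$ for infinitely many $j$, and (a) fails. \qed
\bigskip

\noindent\textbf{Proof of Theorem \ref{simplex}.} Let $\mathcal I_q$ be the $\sigma$-algebra of $q\Lambda$-invariant sets. We use the following statement, whose proof is given afterwards.

\begin{pro}\label{periodic}
For every ergodic nilsystem $Y$ there is $q_0\geq1$ such that $I_v(f)=I_v(\E(f|\mathcal I_q))$ for all $q\in q_0\N$, all $f\in C(Y)$ and all affinely independent configurations $v$.
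\end{pro}

Since $m\leq N$, it suffices to treat one value of $m$. Take $s$ from Proposition \ref{reduce} and put $\eta=\eps/(4(m+1))$. Choose a nilsystem factor $Y$ of $\mathcal Z_s$ and a continuous $f:Y\to[0,1]$ with $\|\E(1_{\tilde E}|\mathcal Z_s)-f\|_1<\eta$. Let $q=q_0$ and $\theta=\E(1_{\tilde E}|\mathcal I_q)$. By the mean ergodic theorem, $\E(f|\mathcal I_q)$ is the same whether computed in $Y$ or in $\Omega$. As $\mathcal I_q\subset\mathcal Z_s$, we have $\|\theta-\E(f|\mathcal I_q)\|_1<\eta$. Propositions \ref{reduce} and \ref{periodic} give, for every affinely independent $v$,
\[
|I_v(1_{\tilde E})-I_v(\theta)|\leq2(m+1)\eta=\eps/2.
\]
If the entries of $v$ lie in $q\Lambda$, then $I_v(\theta)=\int\theta^{m+1}d\mu\geq\mu(\tilde E)^{m+1}$ by Jensen's inequality. So $k=q$ works, with $g=\gamma(t)$ for some $t$. Under the spectral hypothesis $\theta$ is the constant $\mu(\tilde E)$, and then $I_v(\theta)=\mu(\tilde E)^{m+1}$ for every $v$. \qed
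\bigskip

\noindent\textbf{Proof of Proposition \ref{periodic}.} Write $p=p'R$, where $R$ is a rational polynomial with $R(0)=1$, and $p'$ takes values in a rational subgroup $L\leq H$ of the least possible dimension. Then $\chi\circ p'$ is irrational for every non-zero rational character $\chi$ of $L$. Otherwise it would have rational coefficients, since $p'(0)=1$, and we could pass to $\ker\chi$ as in Step 3 of Lemma \ref{factor}.

Let $q_0$ be a period of $R\Delta$, let $q\in q_0\N$, and let $\lambda_b$ be the Haar measure of $LR(b)\Delta$ for $b\in\Lambda$. By Theorem \ref{GT}, the points $T_xy_0$, $x\in b+q\Lambda$, have limit distribution $\lambda_b$.

We claim that if $\chi_0,\dots,\chi_m$ are rational characters of $L$, not all zero, then
\[
\sum_i\chi_i\big(p'(x+\gamma(t)v_i)\big)
\]
is an irrational polynomial in $(x,t)$. Suppose not. Let $\omega:\R\to\Q$ be any $\Q$-linear map with $\omega(1)=0$, and let $P_i$ be obtained by applying $\omega$ to the coefficients of $\chi_i\circ p'$. Then $\sum_iP_i(x+\gamma(t)v_i)$ is constant. By (W1) and Lemma \ref{indep}, each $P_i$ is constant. As $\omega$ was arbitrary, no $\chi_i\circ p'$ is irrational. So all $\chi_i$ vanish, which proves the claim.

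Apply Theorem \ref{GT} in $L^{m+1}$. On the residue class of $(x,t)$ modulo $q$, the points $P(\cdot,v)\Delta^{m+1}$ have limit distribution $\prod_i\lambda_{x+\gamma(t)v_i}$. Therefore
\begin{equation}\label{formula}
I_v(f)=\E_{(x,t)\in[q]^D}\prod_i\int f\,d\lambda_{x+\gamma(t)v_i}\qquad(f\in C(Y)).
\end{equation}
The nilsystem $Y$ is a finite disjoint union of clopen sets on which $q\Lambda$ acts minimally, and hence uniquely ergodically. The $\lambda_b$ are the invariant measures of these sets. So $\E(f|\mathcal I_q)$ has a continuous version, equal to $\int f\,d\lambda_b$ on the support of $\lambda_b$. Formula \eqref{formula} gives the same value for this function as for $f$. \qed

\section{Proofs of Theorems \ref{dilates} and \ref{other}}\label{sec4}

\noindent\textbf{Proof of Theorem \ref{dilates}.} Let $\mathcal F=\{n\mathbf C:n\in\N\}$. If $a$ is a non-zero coordinate of some $C_i$, then $n\mathbf C\in\mathcal F_{k|a|}$ forces $k\mid n$. So (i) is equivalent to condition (a) of Theorem \ref{techn}. It remains to compare (ii) with (b).

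If homogeneous invariants of degree $s$ obstruct $\mathbf C$ with constant $c$, they obstruct $n\mathbf C$ with constant $cn^s$, and (b) fails.

Conversely, suppose that (b) fails, so that one tuple $(P_i)$ obstructs $n\mathbf C$ for infinitely many $n$. The polynomial $\sum_iP_i(X+nC_i)$ in $(X,n)$ is then a non-zero polynomial in $n$ alone. Let $cn^s$ be one of its non-zero terms. Comparing terms of total degree $s$, we see that the degree $s$ components of the $P_i$ obstruct $\mathbf C$ with constant $c$. So we may assume that the $P_i$ are homogeneous of degree $s$.

We show that $s\leq m$. Let $\partial_i$ be the derivative in the direction $C_i$, and put $u_l=\sum_i\partial_i^lP_i$. By Taylor's formula and homogeneity, $u_l=0$ for $l<s$, while $u_s=s!\,c\neq0$. Write
\[
\prod_{i=0}^m(\zeta-\partial_i)=\zeta^{m+1}+\sum_{l=0}^m\mathcal D_l\,\zeta^l,
\]
where the $\mathcal D_l$ are differential operators with constant coefficients. This expression vanishes at each $\zeta=\partial_i$. Hence $u_{n+m+1}=-\sum_{l=0}^m\mathcal D_lu_{n+l}$ for all $n\geq0$. If $s>m$, then $u_0=\dots=u_m=0$, so all $u_l$ vanish, a contradiction. \qed
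\medskip

\noindent\textbf{Proof of Corollary \ref{cor2}.} Suppose that $\tr C^s\neq0$ for some $2\leq s\leq m$. The invariants $P_i=(-1)^{s-i}\binom si\tr X^s$ sum to zero, and $\sum_iP_i(X+iC)=s!\tr C^s$. So (ii) fails.

If instead $\tr C^2=\dots=\tr C^m=0$, then every homogeneous invariant of degree between $1$ and $m$ vanishes on the multiples of $C$. Putting $X=0$ in \eqref{obs} gives $c=0$, so (ii) holds. \qed
\medskip

\noindent\textbf{Proof of Theorem \ref{other}.} The proof of Theorem \ref{techn} used only that $\Gamma$ preserves the lattice, that $G$ is connected and reductive, and that there is a map $\gamma$ as in Proposition \ref{walk}. It therefore applies to $\Gamma=SL_n(\Z)$ and $\Gamma=SO(Q)(\Z)$ acting on $\Z^n$, with the invariants of $G=SL_n(\C)$ and $G=SO(Q)(\C)$, once we construct $\gamma$.

For (i), take $\gamma=(I+W_1)\cdots(I+W_h)$, with $W_l=a_l(S_la_l)^t$ as in Proposition \ref{walk}. Property (W1) holds as before. For $w\neq0$ the top part of $\gamma(t)w$ is $W_1\cdots W_hw$. This is $a_1$ times a non-zero scalar polynomial, which gives (W2). All invariants are constant, so no configuration is obstructed, and (i) follows.

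For (ii), let $\langle x,y\rangle=Q(x+y)-Q(x)-Q(y)$. If $Q(e)=\langle e,f\rangle=0$, the Eichler transformation
\[
x\mapsto x+\langle x,e\rangle f-\langle x,f\rangle e-Q(f)\langle x,e\rangle e
\]
belongs to $G$, and it belongs to $\Gamma$ when $e,f\in\Z^n$. It is classical that these transformations generate $G$. Fix a non-zero $e_0\in\Z^n$ with $Q(e_0)=0$, and for vectors $a,b,b'$ put
\[
e=Q(a)e_0-\langle a,e_0\rangle a,\qquad f=\langle b,e\rangle b'-\langle b',e\rangle b.
\]
Then $Q(e)=\langle e,f\rangle=0$. Over $\C$, the vector $e$ takes every isotropic value not orthogonal to $e_0$. These values are dense in the isotropic cone and span $\C^n$. For given $e\neq0$, the vector $f$ ranges over all of $e^\perp$, so $Q(f)$ is a non-zero polynomial, as $n\geq3$.

Let $\gamma$ be a product of $h$ such transformations in independent variables. The Zariski closures of the images of these products form an increasing chain of irreducible varieties as $h$ grows. The chain stabilises at a closed subsemigroup of $G$, hence a subgroup, which contains all Eichler transformations. So (W1) holds for large $h$. The last term of each factor is homogeneous of degree $12$ in $(a,b,b')$, and the other terms have degree at most $6$. For $w\neq0$ the top part of $\gamma(t)w$ is thus
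\[
(-1)^hQ(f_1)\cdots Q(f_h)\,\langle w,e_h\rangle\langle e_h,e_{h-1}\rangle\cdots\langle e_2,e_1\rangle\,e_1.
\]
The scalar factors are non-zero polynomials, and (W2) follows.

The invariants are now the polynomials in $Q$. If $Q(v_i-z)$ is independent of $i$, then putting $X=-z$ in \eqref{obs} shows that $v$ is not obstructed. This proves (ii).

If there is no such $z$, then $(Q(v_i))_i$ is not the restriction of a rational affine function to the points $v_i$. So there are rationals $\alpha_i$ with
\[
\sum_i\alpha_i=0,\qquad\sum_i\alpha_iv_i=0,\qquad\sum_i\alpha_iQ(v_i)\neq0.
\]
The tuple $(\alpha_iQ)$ obstructs every dilate of $v$, and the implication (a)$\Rightarrow$(b) gives the last assertion of the theorem. \qed
\medskip

The last two paragraphs also apply to the form $Q=\det$ on $Mat_2^0(\Z)$, which generates the invariants when $d=2$. This justifies the description of spherical configurations given in the introduction.

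\end{document}
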